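\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}
\usepackage[left=1.1in,right=1.1in,bottom=1.5in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Interpolation of Hardy spaces on homogeneous domains]{Interpolation of Hardy spaces on bounded homogeneous domains}
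\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bounded homogeneous domains, other than the symmetric domains of tube type, on which Jones' interpolation theorem with endpoint $H_\infty$ is valid. They are the ball and the product of a ball with a disk. On all the others, $H_q$ is not an interpolation space between $H_p$ and $H_\infty$, for any $1\leq p<q<\infty$. This includes products of two balls of dimension at least two, the irreducible symmetric domains of rank at least two which are not of tube type, and every non-symmetric homogeneous domain. The counterexamples come from a volume-preserving linear automorphism transverse to a flat piece of the Shilov boundary.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper is concerned with the scope of Peter Jones' interpolation theorem in several complex variables. We begin with what is known. On the unit disk $\D$, Jones proved in \cite{Jones1,Jones2} that
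\begin{equation}\label{Jones}
(H_p,H_\infty)_{\theta,q}=H_q,\qquad 1/q=(1-\theta)/p,
\end{equation}
together with the analogous identity for the complex method. Behind \eqref{Jones} lies a stronger property, named $K$-closedness by Pisier \cite{Pisier}: the $K$-functional of the couple $(H_p,H_\infty)$ is equivalent to the one inherited from $(L_p,L_\infty)$. Bourgain \cite{Bourgain} found a real variable proof, in which the Calder\'on--Zygmund decomposition is applied to the annihilators of the Hardy spaces and one concludes by duality. His argument works on the unit ball $\B_n$ of $\C^n$, whose Szeg\H{o} projection is a Calder\'on--Zygmund operator. Kislyakov and Xu \cite{KislyakovXu} then reached the bidisk, by combining Bourgain's argument in one variable with an outer function in the other. Their method was developed further in \cite{KislyakovZlotnikov,Rutsky}. In infinitely many variables, interpolation breaks down even between finite exponents \cite{BayartMastylo,Andersson}. These results leave open the question of which finite-dimensional domains satisfy \eqref{Jones}. The natural class in which to ask it is that of bounded homogeneous domains, where there is a canonical scale of Hardy spaces on the Shilov boundary. We are not aware of a published answer for the domains of this class on which we construct counterexamples.

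We answer the question for every bounded homogeneous domain which is not a symmetric domain of tube type. Our main result, Theorem \ref{Classification}, says that such a domain satisfies \eqref{Jones} for $1<p<\infty$ if and only if it is biholomorphic to
\[\B_n\qquad\text{or}\qquad\B_n\times\D.\]
In all other cases the failure does not depend on the interpolation method. Whenever $1\leq p<q<\infty$, there is an operator which is bounded on $H_p$ and on $H_\infty$ and which does not preserve $H_q$. This happens on $\B_2\times\B_2$, where the Szeg\H{o} projection is bounded on $L_s$ for all $1<s<\infty$. It also happens on the unit ball of $2\times3$ matrices and on all non-symmetric homogeneous domains. The negative results are the new part of the paper. The positive result on $\B_n\times\D$ is obtained by the method of Kislyakov and Xu, and we include its proof to make the classification complete.

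The obstruction is easiest to see on $\B_2\times\B_2$, with variables $(z,w)$. Consider
\[f(z,w)=\sum_{j=1}^{L}z_1^{2^j}w_1^{2^{L-j}}.\]
On the product of the two spheres, the terms live on sets of comparable measure and of different shapes. They are arranged as in Bohr's staircase of rectangles from the theory of differentiation (see \cite{Saks}). Their overlap is small, so $f$ behaves in every $L_q$, $q<\infty$, like a function of modulus one on a set of measure $L2^{-L}$. On the other hand, restricting a bounded holomorphic function $g$ to the bidisk $z_2=w_2=0$ shows that its Taylor coefficients at these $L$ monomials have $\ell_2$-norm at most $\|g\|_\infty$. Hence $g$ cannot be close to $f$ in $L_2$ unless $\|g\|_\infty$ is at least of order $\sqrt L$. We isolate the geometric feature responsible for this example and call it a hyperbolic splitting. It is formulated on Siegel domains, where it can be read off from the root decomposition.

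The paper has three sections. Section 1 collects the material we quote on interpolation, Siegel domains and the Szeg\H{o} projection of the ball. In Section 2 we prove that a hyperbolic splitting rules out interpolation, exhibit two families of such splittings, and treat $\B_n\times\D$. Section 3 contains the classification and its consequences for classical domains.

\section{Preliminaries}

Everything in this section is known, and we state it in the form in which it will be used. The first paragraph is about interpolation. The second defines the Hardy spaces of a Siegel domain, the third recalls the structure of homogeneous domains, and the fourth deals with the sphere.

\subsection{Interpolation theory}

Our reference is \cite{BerghLofstrom}. The \textit{$K$-functional} of a Banach couple $(A_0,A_1)$ is
\[K_t(u,A_0,A_1):=\inf\big\{\|u_0\|_{A_0}+t\|u_1\|_{A_1}\ \mid\ u=u_0+u_1\big\},\qquad t>0.\]
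An intermediate space $A$ is an \textit{interpolation space} for $(A_0,A_1)$ if there is a constant $C$ such that
\[\|T\|_{A\to A}\leq C\max\big\{\|T\|_{A_0\to A_0},\|T\|_{A_1\to A_1}\big\}\]
for every operator $T$ on $A_0+A_1$ which is bounded on $A_0$ and on $A_1$. By the closed graph theorem, this is the same as asking that every such $T$ maps $A$ into itself. The couple is \textit{regular} if $A_0\cap A_1$ is dense in $A_0$ and in $A_1$.

\begin{defi}
Let $B_j$ be a closed subspace of $A_j$ for $j=0,1$. The couple $(B_0,B_1)$ is \textit{$K$-closed} in $(A_0,A_1)$ if there is a constant $C$ such that $K_t(u,B_0,B_1)\leq CK_t(u,A_0,A_1)$ for all $u\in B_0+B_1$ and $t>0$.
\end{defi}

The following duality principle is due to Pisier \cite{Pisier}; see \cite[Theorem 6.1]{Janson} for a proof.

\begin{theo}[Pisier]\label{Duality}
Suppose that $(A_0,A_1)$ and $(B_0,B_1)$ are regular and that $(B_0,B_1)$ is $K$-closed in $(A_0,A_1)$. Then the couple of annihilators $(B_0^\perp,B_1^\perp)$ is $K$-closed in $(A_0^*,A_1^*)$.
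\end{theo}

\subsection{Siegel domains and their Hardy spaces}

We refer to \cite{Gindikin,Koranyi,CalziPeloso} for this paragraph. Let $U$ be a finite-dimensional real vector space, and let $\Omega\subset U$ be an open convex cone whose closure contains no line. Let $Z$ be a finite-dimensional complex vector space, possibly zero. Let $F:Z\times Z\to U_\C$ be a Hermitian map such that $F(z):=F(z,z)$ belongs to $\overline\Omega\setminus\{0\}$ for $z\neq0$. The associated \textit{Siegel domain} is
\[D:=\big\{(z,w)\in Z\times U_\C\ \mid\ \im w-F(z)\in\Omega\big\}.\]
It is of \textit{tube type} if $Z=\{0\}$. Its Shilov boundary consists of the points $(z,u+iF(z))$. We identify it with $N:=Z\times U$, equipped with Lebesgue measure.

A \textit{linear automorphism} $a$ of $D$ is a pair of invertible linear maps of $Z$ and of $U$, both denoted $a$, such that $a\Omega=\Omega$ and $F(az)=aF(z)$. The dilations $\delta_R(z,w):=(R^{1/2}z,Rw)$, $R>0$, are examples. The translations $(z,w)\mapsto(z,w+x)$, $x\in U$, also preserve $D$. All these maps act on $N$ by the same formulas.

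Fix a base point $e\in\Omega$. For $\lambda$ in the open dual cone $\Omega^*$, let $J(\lambda)$ be the determinant of the Hermitian form $\lambda\circ F$, with $J=1$ if $Z=\{0\}$. Up to a constant, the Szeg\H{o} kernel at the point $(0,ie)$ is
\begin{equation}\label{Szego}
\cS(z,u):=\int_{\Omega^*}\exp\big(-\lambda(e+F(z))-i\lambda(u)\big)J(\lambda)\,d\lambda.
\end{equation}
It belongs to $L_2(N)$, and the \textit{Poisson kernel} $\cP$ is the multiple of $|\cS|^2$ with integral one. Formula \eqref{Szego} shows that $\cP$ is continuous and attains its maximum at the origin.

\begin{theo}[Gindikin, Kor\'anyi]\label{Poisson}
Every bounded holomorphic function $G$ on $D$ has a boundary function $G^*\in L_\infty(N)$, depending linearly on $G$, with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $\|G^*\|_\infty=\sup_D|G|$, and $G^*$ is the restriction of $G$ to $N$ if $G$ is continuous on $\overline D$.
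\item[{\rm(ii)}] $(G\circ\gamma)^*=G^*\circ\gamma$ if $\gamma$ is a linear automorphism or a translation by an element of $U$.
\item[{\rm(iii)}] $G(0,ie)=\int_NG^*\cP$.
\end{enumerate}
\end{theo}

From now on we identify $G$ with $G^*$.

\begin{defi}
Let $\sigma$ be the probability measure on $N$ with density $\cP$. The space $H_\infty(D)\subset L_\infty(\sigma)$ consists of the bounded holomorphic functions on $D$. For $1\leq p<\infty$, the \textit{Hardy space} $H_p(D)$ is the closure of $H_\infty(D)$ in $L_p(\sigma)$.
\end{defi}

\subsection{Homogeneous domains}

A bounded domain of $\C^d$ is \textit{homogeneous} if its biholomorphisms act transitively on it. The next statement summarises what we need from \cite{VGPS,Vinberg,PyatetskiiShapiro}.

\begin{theo}[Vinberg, Gindikin, Pyatetskii-Shapiro]\label{Structure}
Every bounded homogeneous domain is biholomorphic to a Siegel domain $D$ on which the affine automorphisms act transitively, and for which there are decompositions
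\[U=\bigoplus_{s=1}^{\varrho}\R e_s\oplus\bigoplus_{s<t}U_{st},\qquad Z=\bigoplus_{s=1}^{\varrho}Z_s\]
with the following properties.
\begin{enumerate}
\item[{\rm(i)}] The vector $e=e_1+\cdots+e_\varrho$ belongs to $\Omega$. The linear form which equals $1$ on each $e_s$ and vanishes on each $U_{st}$ is strictly positive on $\overline\Omega\setminus\{0\}$.
\item[{\rm(ii)}] For $\alpha\in\R^\varrho$, let $a_\alpha$ act as the scalar $\exp(\alpha_s)$ on $\R e_s$, as $\exp((\alpha_s+\alpha_t)/2)$ on $U_{st}$, and as $\exp(\alpha_s/2)$ on $Z_s$. Then $a_\alpha$ is a linear automorphism of $D$.
\item[{\rm(iii)}] If at most one of the spaces $U_{st}$ is non-zero, then $\Omega$ is a product of half-lines and of at most one Lorentz cone. If they all vanish, then $\Omega$ is the open orthant spanned by the $e_s$.
\end{enumerate}
\end{theo}

We call $U_{st}$ and $Z_s$ the \textit{root spaces}. The Hardy spaces of a bounded homogeneous domain are by definition those of its Siegel model. The model is unique up to linear equivalence, so by transitivity they do not depend on the choices made. For a bounded symmetric domain, the Cayley transform identifies them with the usual Hardy spaces of the rotation-invariant probability measure on the Shilov boundary \cite{Koranyi}.

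\subsection{The Szeg\H{o} projection of the ball}

Let $\Sp$ be the unit sphere of $\C^n$ with its invariant probability measure, and let $P$ be its Szeg\H{o} projection. The sphere is a space of homogeneous type for the quasi-distance $|1-\langle z,z'\rangle|$, and $P$ is a Calder\'on--Zygmund operator on it \cite{KoranyiVagi,CoifmanWeiss}. This has the following standard consequences.

\begin{theo}\label{CZ}
The operator $P$ is of weak type $(1,1)$ and is bounded on $L_s(\Sp)$ for $1<s<\infty$. Moreover, there is a constant $C$ such that for every $y\in L_s(\Sp)$ and $\lambda>0$, one can write $y=g+b$ and find a set $E\subset\Sp$ with
\[\|g\|_\infty\leq C\lambda,\qquad\|g\|_1\leq\|y\|_1,\qquad|E|\leq C\|y\|_1/\lambda,\qquad\int_{\Sp\setminus E}|Pb|\leq C\|y\|_1.\]
\end{theo}

If $\|y\|_1>\lambda$ one takes $g=0$ and $E=\Sp$. Otherwise one uses the usual stopping time on a fixed system of dyadic cubes \cite{Christ}. In particular, $g$, $b$ and $E$ depend measurably on any parameter on which $y$ depends measurably.

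\section{Main results}

We first introduce hyperbolic splittings and prove that they are incompatible with interpolation. The second paragraph gives two families of examples. The third is devoted to the positive result on the product of a ball and a disk.

\subsection{Hyperbolic splittings}

Let $D$ be a Siegel domain with base point $e$.

\begin{defi}
A \textit{hyperbolic splitting} of $D$ consists of a linear automorphism $a$ and a decomposition $U=U'\oplus U''$ into $a$-invariant subspaces such that
\begin{enumerate}
\item[{\rm(i)}] $e\in U'$,
\item[{\rm(ii)}] some linear form $\ell$ on $U$ vanishes on $U''$ and is strictly positive on $\overline\Omega\setminus\{0\}$,
\item[{\rm(iii)}] on the real vector space $W:=Z\oplus U''$, the map $a$ preserves Lebesgue measure and has an eigenvalue in $(0,1)$.
\end{enumerate}
\end{defi}

In the example of the introduction, $U'$ corresponds to the torus $z_2=w_2=0$, and the powers of $a$ produce the steps of the staircase. The central result of the paper is the following.

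\begin{theo}\label{Main}
If $D$ has a hyperbolic splitting and $1\leq p<q<\infty$, then $H_q(D)$ is not an interpolation space for $(H_p(D),H_\infty(D))$.
\end{theo}

We fix a hyperbolic splitting and exponents $p<q$ for the rest of this paragraph. The letters $C,c$ denote positive constants which depend only on these data. We write $u=u'+u''$ according to the splitting, use the same notation on $U_\C$, and put $r:=\dim U'$. We choose a Euclidean norm on $U$ for which $U'\perp U''$, and normalise $\ell$ so that $\ell(v)\geq|v|$ on $\overline\Omega$. Points of $N$ are written $(\xi,x)$, with $\xi=(z,u'')\in W$ and $x\in U'$. We need two lemmas.

\begin{lemm}\label{Marginal}
The function $\kappa_0(\xi):=\int_{U'}\cP(\xi,x)\,dx$ is integrable and bounded on $W$.
\end{lemm}
\begin{proof}
Its integral is one. Write $\lambda=(\lambda',\lambda'')$ according to the splitting. By \eqref{Szego}, $\cS(\xi,\cdot)$ is the Fourier transform of a function of $\lambda'$ whose modulus is at most
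\[\int_{\{\lambda''\,\mid\,(\lambda',\lambda'')\in\Omega^*\}}\exp(-\lambda(e))J(\lambda)\,d\lambda''.\]
On $\Omega^*$ we have $\lambda(e)\geq c|\lambda|$, and $J$ is a polynomial. So this quantity is at most $C\exp(-c|\lambda'|)$, whatever $\xi$ is. Plancherel's theorem concludes the proof.
\end{proof}

\begin{lemm}\label{Staircase}
Let $\kappa\geq0$ be bounded and integrable on $W$, let $L\geq1$ be an integer, and let $\delta>0$. If the integer $m$ is large enough, then the function $k:=\sum_{j=1}^L\kappa\circ a^{-jm}$ satisfies
\[\int_{\{k>2\|\kappa\|_\infty\}}k\leq\delta.\]
\end{lemm}
\begin{proof}
There are a non-zero linear form $\gamma$ on $W$ and $\theta\in(0,1)$ with $\gamma\circ a=\theta\gamma$. If $K\subset W$ is compact, then $K\cap a^mK$ lies in $K\cap\{|\gamma|\leq\theta^m\sup_K|\gamma|\}$, so its measure tends to zero. Since $a$ preserves the measure, approximating $\kappa$ in $L_1$ by bounded functions with compact support gives
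\[\lim_{m\to\infty}\int_W\min(\kappa,\kappa\circ a^{-m})=0.\]
Put $k_j:=\kappa\circ a^{-jm}$. At a point where $k>2\|\kappa\|_\infty$, we have
\[k\leq2\big(k-\max_jk_j\big)\leq2\sum_{j<j'}\min(k_j,k_{j'}).\]
The integral of each term on the right tends to zero as $m\to\infty$.
\end{proof}

We now set up the construction. Fix a function $\rho\geq0$ on $U'$, with $\int\rho^2=1$, whose Fourier transform is smooth and supported in the unit ball. Fix also a function $\eta$ on $U''$, with $\eta(0)=1$, whose Fourier transform is smooth and supported in the ball of radius $1/4$. If $U''=\{0\}$, this means $\eta=1$. By the Paley--Wiener theorem both functions are entire, and
\begin{equation}\label{PW}
|\rho(x+iy)|\leq\frac{C\exp(|y|)}{(1+|x|)^{r+1}},\qquad|\eta(u''+iv'')|\leq\frac{C\exp(|v''|/4)}{(1+|u''|)^{\dim U''+1}}.
\end{equation}
Define a bounded integrable function on $W$ by
\[\kappa(z,u''):=\kappa_0(z,u'')+\frac{\exp(-\ell(F(z))/2)}{(1+|u''|)^{\dim U''+1}}.\]

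Let $L$ be a large integer. Choose $m$ as in Lemma \ref{Staircase} with $\delta=L^{-q}$, and put
\[a_j:=a^{jm},\qquad k:=\sum_{j=1}^L\kappa\circ a_j^{-1},\qquad E:=\{k>2\|\kappa\|_\infty\}\subset W.\]
Thus
\begin{equation}\label{kbounds}
k\leq CL,\qquad\int_Wk\leq CL,\qquad\int_Ek\leq L^{-q}.
\end{equation}

The linear forms $\mu_j:=\ell\circ a_j^{-1}$ vanish on $U''$ and are strictly positive on $\overline\Omega\setminus\{0\}$. They are pairwise distinct. Indeed, suppose that $\ell\circ a^n=\ell$ for some $n\geq1$. Then $a^n$ preserves the compact convex body $\overline\Omega\cap\{\ell\leq1\}$ of $U$ and the norm $\ell(F(\cdot))^{1/2}$ of $Z$. Hence it generates a bounded group, which contradicts (iii). We can therefore choose $\eps>0$ so small that, for all $j\neq j'$ and $v\in\overline\Omega$,
\begin{equation}\label{epschoice}
|\mu_j-\mu_{j'}|>2\eps,\qquad\eps|v|\leq\mu_j(v)/4,\qquad\eps|a_je|\leq1.
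\end{equation}
Finally, we set $A:=\eps^{-r}$ and
\[\varphi_j(z,w):=\rho(\eps w')\,\eta(a_j^{-1}w'')\exp(i\mu_j(w)),\qquad f:=\sum_{j=1}^L\varphi_j.\]

Theorem \ref{Main} will be deduced from Facts 1--3 below.

\begin{fact}\label{F1}
The function $f$ belongs to $H_\infty(D)$, with $\|f\|_\infty\leq CL$ and $\int_N|f|^q\leq CLA$.
\end{fact}
\begin{proof}
Let $(z,u+iv)\in\overline D$, so that $v\in F(z)+\overline\Omega$. We have $\eps|v'|\leq\mu_j(v)/4$ and $|a_j^{-1}v''|\leq\ell(a_j^{-1}v)=\mu_j(v)$. Hence \eqref{PW} gives
\[|\varphi_j(z,u+iv)|\leq\frac{C\exp(-\mu_j(v)/2)}{(1+\eps|u'|)^{r+1}(1+|a_j^{-1}u''|)^{\dim U''+1}}.\]
Since $\mu_j(v)\geq\mu_j(F(z))=\ell(F(a_j^{-1}z))$, summing over $j$ yields
\[|f(z,u+iv)|\leq C(1+\eps|u'|)^{-r-1}k(z,u'').\]
This proves the first estimate and shows that $\int_N|f|^q\leq CA\int_Wk^q$. By \eqref{kbounds},
\[\int_Wk^q\leq(2\|\kappa\|_\infty)^{q-1}\int_Wk+(CL)^{q-1}\int_Ek\leq CL.\qedhere\]
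\end{proof}

For $G\in H_\infty(D)$ and $h\in U'\cap\Omega$, we define
\begin{equation}\label{cj}
c_j(G):=\eps^r\int_{U'}G(0,x+ih)\,\rho(\eps(x+ih))\exp(-i\mu_j(x+ih))\,dx.
\end{equation}
This number does not depend on $h$. To see this, replace $ih$ by a point of the tube $U'+i(U'\cap\Omega)$. By \eqref{PW}, the integral is a holomorphic function of that point. It is invariant under real translations, so it is constant. We put
\[\Lambda(G):=\sum_{j=1}^Lc_j(G).\]

\begin{fact}\label{F2}
We have $\Lambda(f)=L$, and $|\Lambda(G)|\leq C\sqrt L\,\|G\|_\infty$ for every $G\in H_\infty(D)$.
\end{fact}
\begin{proof}
The functions $\rho(\eps\,\cdot)$ and $\rho(\eps\,\cdot)^2$ have their spectrum in the ball of radius $2\eps$. By \eqref{epschoice}, the characters $\exp(i\mu_j)$ are therefore orthogonal on $U'$ with respect to either of these weights. Let $h\to0$ in \eqref{cj}. As $\varphi_{j'}(0,x)=\rho(\eps x)\exp(i\mu_{j'}(x))$, we find that $c_j(\varphi_{j'})$ equals $1$ if $j=j'$ and $0$ otherwise. This gives the first assertion. In the same way, dominated convergence and the Cauchy--Schwarz inequality give
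\[|\Lambda(G)|\leq\|G\|_\infty\,\eps^r\int_{U'}\rho(\eps x)\Big|\sum_{j=1}^L\exp(-i\mu_j(x))\Big|\,dx\leq\|G\|_\infty\sqrt L\int_{U'}\rho.\qedhere\]
\end{proof}

Fact \ref{F2} was obtained by evaluating all the $c_j$ at the same height. For the next fact, each $c_j$ is evaluated at its own height $a_je$.

\begin{fact}\label{F3}
There is a compactly supported function $\psi$ on $N$ such that $\|\psi\|_\infty\leq C/A$, $\int_N|\psi|\leq CL$, and
\[\Big|\Lambda(G)-\int_NG\psi\Big|\leq CL^{-1}\|G\|_\infty\qquad\text{for every }G\in H_\infty(D).\]
\end{fact}
\begin{proof}
Taking $h=a_je$ in \eqref{cj}, we get $c_j(G)=\int_{U'}G(0,x+ia_je)\,\theta_j(x)\,dx$, where
\[\theta_j(x):=\eps^r\exp(\ell(e))\,\rho(\eps(x+ia_je))\exp(-i\mu_j(x)).\]
By \eqref{PW} and \eqref{epschoice}, $\|\theta_j\|_\infty\leq C/A$ and $\|\theta_j\|_1\leq C$. Theorem \ref{Poisson}, applied to the function $(z,w)\mapsto G(a_jz,a_jw+x)$, gives
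\[G(0,x+ia_je)=\int_W\int_{U'}G(a_j\xi,a_jy+x)\,\cP(\xi,y)\,dy\,d\xi.\]
Since $a_j$ preserves the measure of $W$, it follows that $c_j(G)=\int_NG\psi_j$, with
\[\psi_j(\xi,x):=\int_{U'}\cP(a_j^{-1}\xi,y)\,\theta_j(x-a_jy)\,dy.\]
Thus $\psi_0:=\sum_{j=1}^L\psi_j$ represents $\Lambda$, and it satisfies
\[|\psi_0(\xi,x)|\leq\frac CA\,k(\xi),\qquad\int_{U'}|\psi_0(\xi,x)|\,dx\leq Ck(\xi).\]
By \eqref{kbounds}, the integral of $|\psi_0|$ is at most $CL$ over $N$, and at most $CL^{-q}$ over $E\times U'$. Choose a compact set $K\subset N$ outside of which this integral is at most $L^{-1}$. Let $\psi$ be equal to $\psi_0$ on $K\setminus(E\times U')$ and to zero elsewhere. Then $\int_N|\psi_0-\psi|\leq CL^{-1}$, and $\|\psi\|_\infty\leq C/A$ because $k\leq2\|\kappa\|_\infty$ off $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We first replace $\sigma$ by a measure which is close to Lebesgue measure. For $R>0$, let $\omega_R:=\cP\circ\delta_R^{-1}/\cP(0)$. Then $\omega_R\leq1$, and $\omega_R\to1$ uniformly on compact sets as $R\to\infty$. For $1\leq s<\infty$, let $H_s^R$ be the closure of $H_\infty(D)$ in $L_s(N,\omega_R)$. The map $G\mapsto G\circ\delta_R^{-1}$ is an isometry of $H_\infty(D)$ onto itself, and a multiple of an isometry from $H_s(D)$ onto $H_s^R$. Conjugation by this map does not change operator norms. It is therefore enough to find, for each large $L$, a number $R$ and an operator $T$ such that
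\begin{equation}\label{goal}
\|T\|_{H_\infty\to H_\infty}\leq C,\qquad\|T\|_{H_p^R\to H_p^R}\leq C,\qquad\|T\|_{H_q^R\to H_q^R}\geq cL^{\frac12(1-\frac pq)}.
\end{equation}

The function
\[\chi(z,w):=\Big(\int_{\Omega^*}\exp(i\lambda(w+ie))J(\lambda)\,d\lambda\Big)^2\]
belongs to $H_\infty(D)$. On $N$ its modulus is $|\cS|^2$, which is integrable. Put $B:=AL^{1-p/2}$, and let $\chi_B$ be the composition of $\chi$ with the dilation for which
\[\int_N|\chi_B|^s=B\int_N|\chi|^s,\qquad1\leq s<\infty.\]
We define
\[TG:=L^{-1/2}\Big(\int_NG\psi\Big)\chi_B.\]
Choose $R$ so large that $\omega_R\geq1/2$ on the support of $\psi$ and $\int_N|\chi_B|^q\omega_R\geq\frac12\int_N|\chi_B|^q$.

The first estimate in \eqref{goal} follows from Facts \ref{F2} and \ref{F3}. For the second one, let $p'$ be the conjugate exponent of $p$. By Fact \ref{F3},
\[\|\psi\|_{L_{p'}(N)}\leq\|\psi\|_1^{1-1/p}\|\psi\|_\infty^{1/p}\leq CL(LA)^{-1/p}.\]
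H\"older's inequality now gives
\[\|T\|_{H_p^R\to H_p^R}\leq CL^{1/2}\Big(\frac B{LA}\Big)^{1/p}=C.\]
Finally, the three facts show that $|\int_Nf\psi|\geq L-C$ and $\|f\|_{H_q^R}\leq C(LA)^{1/q}$. So, for large $L$,
\[\|T\|_{H_q^R\to H_q^R}\geq cL^{1/2}\Big(\frac B{LA}\Big)^{1/q}=cL^{\frac12(1-\frac pq)}.\]
This is \eqref{goal}, and the theorem is proved.
\end{proof}

\subsection{Two examples}

\subsubsection{Example 1} The first source of hyperbolic splittings is the root decomposition.

\begin{prop}\label{Example1}
Let $D$ be as in Theorem \ref{Structure}. If at least two root spaces are non-zero, then $D$ has a hyperbolic splitting.
\end{prop}
\begin{proof}
Let $U'$ be the span of the $e_s$ and let $U''$ be the sum of the $U_{st}$. Both are invariant under every $a_\alpha$. Conditions (i) and (ii) of the definition are given by Theorem \ref{Structure}(i).

The space $W$ is the sum of the root spaces. On each of them, $a_\alpha$ acts as $\exp(\beta(\alpha))$, where $\beta$ is one of the linear forms $\alpha_s/2$ or $(\alpha_s+\alpha_t)/2$. No two of these forms are proportional. The logarithm of the determinant of $a_\alpha$ on $W$ is a non-zero linear form $\tau(\alpha)$. By assumption, the form $\beta$ of some non-zero root space is not proportional to $\tau$. Hence there is $\alpha$ with $\tau(\alpha)=0$ and $\beta(\alpha)<0$, and $a:=a_\alpha$ satisfies (iii).
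\end{proof}

\subsubsection{Example 2} The product of a ball and a polydisk has only one non-zero root space. A coarser splitting is nevertheless available as soon as there are two disks.

\begin{prop}\label{Example2}
If $n\geq2$ and $d\geq2$, then the Siegel model of $\B_n\times\D^d$ has a hyperbolic splitting.
\end{prop}
\begin{proof}
Here $Z=\C^{n-1}$, the cone $\Omega$ is the positive orthant of $U=\R\times\R^d$, $F(z)=(|z|^2,0)$, and $e=(1,\mathbf 1)$ with $\mathbf 1=(1,\ldots,1)$. Let
\[U':=\R\times\R\mathbf 1,\qquad U'':=\{0\}\times\mathbf 1^\perp,\]
and let $\ell$ be the sum of the coordinates. Let $a$ act as $2^{(d-1)/2}$ on $Z$, as $2^{d-1}$ on $\R\times\{0\}$, and as $2^{-(n-1)}$ on $\{0\}\times\R^d$. This is a linear automorphism preserving $U'$ and $U''$. Its determinant on $W$ is $2^{(d-1)(n-1)}2^{-(n-1)(d-1)}=1$, and its eigenvalue on $U''\neq\{0\}$ is $2^{-(n-1)}<1$.
\end{proof}

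\subsection{The product of a ball and a disk}

In this paragraph, $L_s$ stands for $L_s(\Sp\times\T)$ and $H_s$ for $H_s(\B_n\times\D)$. The variables are $z\in\Sp$ and $\zeta\in\T$, and constants may depend on $n$ and on the exponent.

\begin{theo}\label{Positive}
For every $1<p<\infty$, the couple $(H_p,H_\infty)$ is $K$-closed in $(L_p,L_\infty)$. The same is true for the Hardy spaces of $\B_n$.
\end{theo}

As announced, we follow the argument of Bourgain \cite{Bourgain} in the form given to it by Kislyakov and Xu \cite{KislyakovXu}. Let $P$ be the Szeg\H{o} projection acting in $z$, and let $Q$ be the Riesz projection acting in $\zeta$. For $1\leq s<\infty$, let $X_s$ be the space of functions in $L_s$ which are orthogonal to all holomorphic polynomials. For $s>1$, this is the kernel of $PQ$ in $L_s$.

\begin{lemm}\label{Annihilator}
Let $1<s<\infty$. If $\phi\in X_s$ and $\phi=y+v$ with $y\in L_1$ and $v\in L_s$, then $\phi=y_1+v_1$ with $y_1,v_1\in X_s$ and
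\[\|y_1\|_1\leq C\|y\|_1,\qquad\|v_1\|_s\leq C\|v\|_s.\]
\end{lemm}
\begin{proof}
Note that $y\in L_s$. We may assume that $y$ and $v$ are non-zero, and we define $\lambda>0$ by $\lambda^{s-1}\|y\|_1=\|v\|_s^s$. Apply Theorem \ref{CZ} to $y(\cdot,\zeta)$ for each $\zeta$, and integrate in $\zeta$. We obtain $y=g+b$ and a set $E\subset\Sp\times\T$ with
\[\|g\|_s\leq C\|v\|_s,\qquad\|b\|_1\leq2\|y\|_1,\qquad\lambda|E|+\int_{E^c}|Pb|\leq C\|y\|_1.\]
In particular, $h:=P(g+v)$ satisfies $\|h\|_s\leq C\|v\|_s$, and $P\phi=h+Pb$.

Let $\beta:=\log^+(|Pb|/\lambda)$ and let $s'$ be the conjugate exponent of $s$. Since $P$ is of weak type $(1,1)$, the set $\{\beta>t\}$ has measure at most $C\exp(-t)\|y\|_1/\lambda$ for $t>0$. Therefore $\|\beta\|_{s'}^{s'}\leq C\|y\|_1/\lambda$. Let $\widetilde\beta$ be the conjugate function of $\beta$ in the variable $\zeta$, and put
\[\Phi:=\exp(-\beta+i\widetilde\beta).\]
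This function is the complex conjugate of a bounded outer function of $\zeta$, and $|\Phi|\leq1$. As $|1-\exp(-w)|\leq|w|$ when $\re w\geq0$, the M.~Riesz theorem gives
\begin{equation}\label{Phi1}
\|1-\Phi\|_{s'}\leq C(\|y\|_1/\lambda)^{1/s'}.
\end{equation}
Moreover $|\Phi Pb|=\min(|Pb|,\lambda)$. Integrating separately over $E$ and $E^c$, we get
\begin{equation}\label{Phi2}
\|\Phi Pb\|_1\leq C\|y\|_1,\qquad\|\Phi Pb\|_s^s\leq C\lambda^{s-1}\|y\|_1=C\|v\|_s^s.
\end{equation}

We now define
\[v_1:=(g+v-h)+\Phi P\phi,\qquad y_1:=\phi-v_1=b+(1-\Phi)h-\Phi Pb.\]
The function $g+v-h$ is in the kernel of $P$. Since $QP\phi=0$, the function $P\phi$ has only strictly negative frequencies in $\zeta$, and so does $\Phi P\phi$. Thus $v_1$, and hence $y_1$, belongs to $X_s$. The estimate for $v_1$ follows from $\Phi P\phi=\Phi h+\Phi Pb$ and \eqref{Phi2}. The estimate for $y_1$ follows from \eqref{Phi2} and from
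\[\|(1-\Phi)h\|_1\leq C(\|y\|_1/\lambda)^{1/s'}\|v\|_s=C\|y\|_1,\]
which is a consequence of \eqref{Phi1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Positive}]
Let $s$ be the conjugate exponent of $p$. Convolution with a continuous approximate identity of the group $\mathrm U(n)\times\T$ shows that $X_s$ is dense in $X_1$. Hence $(X_1,X_s)$ is regular, and by Lemma \ref{Annihilator} it is $K$-closed in $(L_1,L_s)$. The holomorphic polynomials are dense in $H_p$ and weak*-dense in $H_\infty$. So, for the sesquilinear duality, $X_s^\perp=H_p$ and $X_1^\perp=H_\infty$. The first assertion now follows from Theorem \ref{Duality}. For the ball, regard a function on $\Sp$ as a function on $\Sp\times\T$, decompose it there, and average the decomposition over $\zeta$.
\end{proof}

\section{Applications}

We now combine the results of Section 2. The first paragraph contains the classification, and the second spells it out for the classical domains.

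\subsection{The classification}

\begin{theo}\label{Classification}
Let $D$ be a bounded homogeneous domain which is not a symmetric domain of tube type. The following statements are equivalent.
\begin{enumerate}
\item[{\rm1)}] For every $1<p<\infty$, $(H_p(D),H_\infty(D))$ is $K$-closed in $(L_p(\sigma),L_\infty(\sigma))$.
\item[{\rm2)}] For every $1<p<\infty$ and $0<\theta<1$, we have $(H_p(D),H_\infty(D))_{\theta,q}=H_q(D)$ with equivalent norms, where $1/q=(1-\theta)/p$.
\item[{\rm3)}] There are $1\leq p<q<\infty$ such that $H_q(D)$ is an interpolation space for $(H_p(D),H_\infty(D))$.
\item[{\rm4)}] $D$ is biholomorphic to $\B_n$ or to $\B_n\times\D$, for some $n\geq2$.
\end{enumerate}
\end{theo}
\begin{proof}
Assume 1). Then the norm of $(H_p,H_\infty)_{\theta,q}$ is equivalent to that of $(L_p,L_\infty)_{\theta,q}=L_q$. Since $q<\infty$, the space $H_\infty=H_p\cap H_\infty$ is dense in $(H_p,H_\infty)_{\theta,q}$. This space is therefore the closure of $H_\infty$ in $L_q$, which proves 2). The implication $2)\Rightarrow3)$ is clear, and $4)\Rightarrow1)$ is Theorem \ref{Positive}.

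Assume 3), and realise $D$ as in Theorem \ref{Structure}. By Theorem \ref{Main}, $D$ has no hyperbolic splitting. By Proposition \ref{Example1}, at most one root space is non-zero. If $Z=\{0\}$, then Theorem \ref{Structure}(iii) shows that $D$ is a symmetric domain of tube type, which is excluded. So the non-zero root space is one of the $Z_s$, say $Z=Z_1$, and $\Omega$ is the orthant spanned by the $e_s$. The relation $F(a_\alpha z)=a_\alpha F(z)$ reads $\exp(\alpha_1)F(z)=a_\alpha F(z)$ for all $\alpha$, so $F(z)\in\R e_1$. Thus $D$ is the Siegel model of $\B_n\times\D^{\varrho-1}$, with $n=1+\dim Z\geq2$. Proposition \ref{Example2} forces $\varrho\leq2$, which is 4).
\end{proof}

\begin{coro}\label{AllMethods}
Let $D$ be as in Theorem \ref{Classification}, and suppose that it is neither a ball nor the product of a ball and a disk. Let $1\leq p<\infty$, $0<\theta<1$ and $1/q=(1-\theta)/p$. Then there is an operator which is bounded on $H_p(D)$ and on $H_\infty(D)$ and does not map $H_q(D)$ into itself. Moreover, both
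\[(H_p(D),H_\infty(D))_{\theta,q}\qquad\text{and}\qquad[H_p(D),H_\infty(D)]_\theta\]
are proper subspaces of $H_q(D)$.
\end{coro}
\begin{proof}
The first assertion is the negation of 3), combined with the closed graph theorem. The two displayed spaces embed continuously into $L_q(\sigma)$ and contain $H_\infty(D)$ as a dense subspace, so they lie in $H_q(D)$. They are preserved by the operator of the first assertion, so they differ from $H_q(D)$.
\end{proof}

\subsection{Classical domains}

By Cartan's classification, the irreducible bounded symmetric domains which are not of tube type are the balls $\B_n$ with $n\geq2$ and the domains listed in (i) below.

\begin{coro}
The conclusions of Corollary \ref{AllMethods} hold for the following domains.
\begin{enumerate}
\item[{\rm(i)}] The operator norm unit ball of the $m\times n$ complex matrices with $2\leq m<n$, that of the skew-symmetric matrices of odd order at least $5$, and the exceptional domain of dimension $16$.
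\item[{\rm(ii)}] The product of $\B_n$, $n\geq2$, with any bounded homogeneous domain of dimension at least two. In particular, this covers $\B_2\times\B_2$ and $\B_2\times\D^2$.
\item[{\rm(iii)}] Every bounded homogeneous domain which is not symmetric.
\end{enumerate}
\end{coro}
\begin{proof}
None of these is a symmetric domain of tube type. By uniqueness of the decomposition into irreducible factors, none is a ball or the product of a ball and a disk.
\end{proof}

\begin{rem}
On a product of balls, the Szeg\H{o} projection is a tensor product of operators which are bounded on $L_s$ for $1<s<\infty$. So the spaces $H_s$, $1<s<\infty$, form an interpolation scale for both the real and the complex method. On these domains the failure is caused by the endpoint $H_\infty$.
\end{rem}

\section*{Concluding remarks}

Symmetric domains of tube type are left out of Theorem \ref{Classification}, and we claim no classification for them. Theorem \ref{Main} makes no assumption on the type. However, it needs two independent rates of scaling transverse to $U'$, and our constructions provide none on the tridisk or on the Lie balls.

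The negative results include the exponent $p=1$, whereas Theorem \ref{Positive} is proved only for $p>1$. On the ball, the case $p=1$ is covered by Bourgain's method. On $\B_n\times\D$, one would also need the $K$-closedness of a couple $(H_1,H_s)$ with $s<\infty$. This belongs to the two-parameter theory of Hardy spaces, and we have not pursued it.

\end{document}
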